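\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cent}{{\bf C}}
\newcommand{\Zent}{{\bf Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Many elements of order dividing six]{Finite groups having many elements of order dividing six and an application to the L\'evai--Pyber conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a normal subgroup of a finite group $G$ and let $g\in G$. We study the proportion
$$\frac{|\{x\in Kg\mid x^n=1\}|}{|K|}.$$
For $n=6$ we prove that it is either $1$ or at most $1-\varepsilon$, where $\varepsilon>0$ is an absolute constant. When $K$ is soluble we obtain such a gap for every squarefree $n$, with $\varepsilon$ depending only on $n$ and on the derived lengths of the Sylow $p$-subgroups of $K$ for the primes $p\ge5$ dividing $n$.

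It follows that the conjecture of L\'evai and Pyber holds for $n=6$: if the solutions of $x^6=1$ in a profinite group have positive Haar measure, then they contain a coset of an open subgroup. This was previously known for $n\le 3$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
By a theorem of Miller~\cite{Miller}, a finite group in which more than $3/4$ of the elements satisfy $x^2=1$ has exponent at most $2$. Dixon~\cite{Dixon} asked whether other laws have a gap of this kind; for the laws $x^n=1$ this is also~\cite[Question~13.1]{ABGK}. Here we treat squarefree exponents, and we settle the exponent $6$.

For the application to profinite groups we need to work with cosets. Given a finite group $G$, a normal subgroup $K$ and $g\in G$, set
$${\bf I}_n(Kg):=\frac{|\{x\in Kg\mid x^n=1\}|}{|K|}.$$

\begin{theorem}\label{thrm:main1}
There exists $\varepsilon>0$ with the following property. Let $K$ be a normal subgroup of a finite group $G$ and let $g\in G$. If ${\bf I}_6(Kg)>1-\varepsilon$, then ${\bf I}_6(Kg)=1$.
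\end{theorem}

Taking $K=G$ answers Dixon's question for the law $x^6=1$. It also shows that the generalized Hughes subgroup $H_6(G):=\langle x\in G\mid x^6\ne1\rangle$ of a finite group is either trivial or of index at most $1/\varepsilon$, because all elements outside $H_6(G)$ satisfy $x^6=1$.

Insoluble groups $K$ are covered by work of Bors~\cite{Bors} and of Delizia, Jezernik, Moravec and Nicotera~\cite{DJMN}, which depends on the classification of the finite simple groups. The new case is the soluble one, and there we prove more.

\begin{theorem}\label{thrm:main2}
Let $n$ be a squarefree positive integer and let $d\ge1$. There exists $\varepsilon=\varepsilon(n,d)>0$ with the following property. Let $K$ be a soluble normal subgroup of a finite group $G$ and let $g\in G$. Suppose that, for each prime $p\ge5$ dividing $n$, the Sylow $p$-subgroups of $K$ have derived length at most $d$. If ${\bf I}_n(Kg)>1-\varepsilon$, then ${\bf I}_n(Kg)=1$.
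\end{theorem}

In particular, every squarefree exponent has a gap in soluble groups of bounded derived length. The proof uses that $n$ is squarefree in an essential way, and we claim nothing about other exponents. We have not removed the hypothesis on the Sylow subgroups. Doing so would bound, in terms of $p$, the index of a non-trivial Hughes subgroup $H_p(G)$ of a finite $p$-group; this is a well-known open problem for $p\ge5$, see~\cite[Remark~1.5]{AM}. Our constants are very small, which suggests the following.

\begin{problem}
{\rm Find the largest $\varepsilon$ for which Theorem~\ref{thrm:main1} holds, and describe the cosets with ${\bf I}_6(Kg)=1-\varepsilon$.}
\end{problem}

Before this work, a gap valid in all finite groups was known for $n=2$ by Miller's theorem, and for $n=3$ by Laffey~\cite{Laffey}. The coset version for $n=3$ is due to Abdollahi and Soleimani Malekan~\cite{AM}. They ask in~\cite[Question~1.7]{AM} whether the coset gap for $n$ follows from the coset gaps for the prime powers dividing $n$. Theorem~\ref{thrm:main1} gives a positive answer for the first $n$ that is not a prime power. For arbitrary $n$, Mann and Mart\'inez~\cite{MM} obtained a gap that depends on the number of generators of the group.

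The plan of our proof loosely resembles that of Spiga's permutation analogue of Miller's theorem~\cite{Spiga}: if more than $5/6$ of the points of a finite transitive group lie in suborbits of cardinality at most two, then all of them do. Spiga starts from one exceptional point and intersects a few stabilizers, using a counting argument to guarantee that the sets involved overlap. We start from one element $b$ with $b^n\neq1$. Working down a normal series, we modify $b$ so that its components are fixed by the intersection of boundedly many kernels of irreducible actions. A dimension count then provides many elements commuting with these components, and hence further exceptional elements. So exceptional elements are never isolated, and this forces them to have positive density. No result of~\cite{Spiga} is needed.

We now turn to the application. The following is~\cite[Conjecture~3]{LP}, and Problem~14.53 in~\cite{Kourovka}.

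\begin{conjecture}[L\'evai and Pyber]\label{conj}
{\rm If the set of solutions of $x^n=1$ in a profinite group has positive Haar measure, then it contains a coset of an open subgroup.}
\end{conjecture}

This was proved for $n=2$ in~\cite{LP} and for $n=3$ in~\cite{AM}. To our knowledge, it has not been proved for any larger exponent.

\begin{theorem}\label{thrm:main3}
Let $G$ be a profinite group in which the set of solutions of $x^n=1$ has positive Haar measure. Suppose that one of the following holds
\begin{enumerate}[(a)]
\item $n=6$,
\item $n$ is squarefree, $G$ has an open prosoluble subgroup, and the Sylow $p$-subgroups of $G$ are soluble for each prime $p\ge5$ dividing $n$.
\end{enumerate}
Then this set contains a coset of an open subgroup of $G$.
\end{theorem}

\subsection{Notation}\label{notation}
Theorem~\ref{thrm:main2} is trivial for $n=1$. We fix a squarefree integer $n>1$ and an integer $d\ge 1$, and \textbf{\textit{bounded}} means bounded above in terms of $n$ and $d$. A finite group is \textbf{\textit{admissible}} if it is soluble and its Sylow $p$-subgroups have derived length at most $d$ for each prime $p\ge5$ dividing $n$. Sections of admissible groups are admissible.

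We write $\gamma_s(A)$ for the terms of the lower central series of $A$, with $\gamma_1(A)=A$. The rank of a finite abelian group is its minimal number of generators. If $x$ normalizes $A$, a homomorphism $\theta$ defined on $A$ is \textbf{\textit{$x$-invariant}} if $\theta(a^x)=\theta(a)$ for all $a\in A$. We use freely the fact that, in a coprime action on a soluble group, the fixed points in an invariant quotient are the images of fixed points.

For an element $b$ of a finite group and a prime $p$, we write $b=b_pb_{p'}$ for the decomposition of $b$ into its commuting $p$-part and $p'$-part.

\begin{definition}{\rm
A $p$-subgroup $A$ is \textbf{\textit{$p$-adapted}} to $b$ if it is normalized by $b$ and centralized by $b_{p'}$.}
\end{definition}

In this case $(ab)_p=ab_p$ and $(ab)_{p'}=b_{p'}$ for all $a\in A$. As $n$ is squarefree, it follows that
\begin{equation}\label{eq:adapted}
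\text{if $p$ divides $n$, $a\in A$ and $(ab)^n=1$, then $(ab_p)^p=1$.}
\end{equation}

\section{Lemmata}\label{sec:lemmata}
The first lemma is known. For $p=3$ we recall the classical argument, compare~\cite{SS}.

\begin{lemma}\label{lemma:split}
Let $p$ be a prime and let $A$ be a normal subgroup of a finite group $A\langle x\rangle$ such that $(ax)^p=1$ for all $a\in A$. If $p\le3$, then $A$ is nilpotent of class at most $3$. If $A$ is soluble of derived length at most $d$, then $A$ is nilpotent of class bounded in terms of $p$ and $d$.
\end{lemma}
\begin{proof}
The last assertion is Khukhro's theorem on splitting automorphisms of prime order~\cite{Khukhro}. If $p=2$, then $x$ inverts $A$ and $A$ is abelian.

Let $p=3$, $a\in A$ and $f\in Ax$. From $f^3=(af)^3=(a^{-1}f)^3=1$ we get $aa^{f^{-1}}a^f=1=a^fa^{f^{-1}}a$. Hence $a$ commutes with $a^{f^{-1}}$ and with $a^f$. For $t\in A$ we have $a^t=(a^{f^{-1}t}a^{ft})^{-1}$, and both $ft$ and $(f^{-1}t)^{-1}$ lie in $Ax$. So $a$ commutes with $a^t$. Thus $A$ is a $2$-Engel group, and it has class at most $3$ by Levi's theorem~\cite[12.3.6]{Robinson}.
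\end{proof}

From now on we fix a bounded integer $c\ge1$ such that $A$ has class at most $c$ whenever $p$ divides $n$ and $A$ is an admissible $p$-group as in Lemma~\ref{lemma:split}.

\begin{lemma}\label{lemma:prime}
Let $p$ divide $n$ and let $A$ be an admissible normal subgroup of a finite $p$-group $A\langle x\rangle$. Let $m:=2c+1$ and let $\theta:A\to\F_p^m$ be an $x$-invariant epimorphism. If $(ax)^p=1$ for all $a\in A\setminus\ker\theta$, then $x^p=1$.
\end{lemma}
\begin{proof}
For $i\in\{1,2\}$, let $A_i$ be the kernel of the $i$th coordinate of $\theta$, and take $a_i\in A\setminus A_i$. Every element of the coset $A_ia_ix$ has order dividing $p$, so $A_i$ has class at most $c$. By Fitting's theorem, $A=A_1A_2$ has class at most $2c$. Thus $\gamma_m(A)=1$.

The rest is the argument known as Higman's lemma. Choose $t_1,\ldots,t_m\in A$ mapping to a basis of $\F_p^m$, and set $f:=(t_1\cdots t_m)^{-1}x$. For $S\subseteq\{1,\ldots,m\}$, let $t_S$ be the product of the $t_j$ with $j\in S$, in increasing order. By hypothesis, $(t_Sf)^p=1$ for every proper subset $S$. In particular $f^p=1$.

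Let $F$ be the free group on symbols $T_{j,e}$, with $1\le j\le m$ and $0\le e<p$. Let $\delta_j$ be the endomorphism of $F$ that deletes the symbols with first index $j$. Set
$$W_0:=\prod_{e=0}^{p-1}(T_{1,e}\cdots T_{m,e}),\qquad W_j:=W_{j-1}\,\delta_j(W_{j-1})^{-1}\quad(1\le j\le m).$$
The $\delta_j$ are commuting idempotents, so $\delta_j(W_m)=1$ for every $j$. Hence each non-constant monomial in the Magnus expansion of $W_m$ involves all $m$ first indices, and $W_m\in\gamma_m(F)$.

Now substitute $f^et_jf^{-e}$ for $T_{j,e}$. The word $W_0$ takes the value $x^p$. Any word obtained from $W_0$ by applying at least one $\delta_j$ takes a value $(t_Sf)^p=1$. Therefore $W_m$ takes the value $x^p$, and $x^p\in\gamma_m(A)=1$.
\end{proof}

The next lemma turns the absence of isolated points into a gap. Part~(a) is the averaging argument familiar from Reed--Muller codes.

\begin{lemma}\label{lemma:isolated}
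Let $U$ be a finite vector space over $\F_p$ and let $m\ge1$. Let $Y$ be a non-empty subset of $U$ such that no $m$-dimensional affine subspace meets $Y$ in exactly one point. Then
\begin{enumerate}[(a)]
\item $|Y|\ge p^{-m}|U|$;
\item for every spanning set $\Sigma$ of $U$, some element of $Y$ is a linear combination of fewer than $p^m$ elements of $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) is clear if $\dim U<m$. Otherwise fix $y\in Y$. In each $m$-dimensional affine subspace through $y$, at least one of the other $p^m-1$ points lies in $Y$. Averaging over these subspaces gives $|Y|-1\ge(|U|-1)/(p^m-1)$, and~(a) follows.

For~(b), choose $y=\sigma_1+\cdots+\sigma_k\in Y$, where the $\sigma_i$ are multiples of elements of $\Sigma$ and $k$ is as small as possible. The $\sigma_i$ are linearly independent. Suppose $k\ge p^m$. Relabel $p^m-1$ of the summands as $\sigma_\lambda$, where $\lambda$ runs over the non-zero linear forms on $\F_p^m$. The points
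$$y+\sum_\lambda\lambda(\xi)\sigma_\lambda\qquad(\xi\in\F_p^m)$$
form an $m$-dimensional affine subspace, so one of them with $\xi\ne0$ lies in $Y$. Some $\lambda$ satisfies $\lambda(\xi)=-1$. This point therefore has fewer than $k$ summands, a contradiction.
\end{proof}

The next two lemmas are used together to find large subgroups fixing a given element.

\begin{lemma}\label{lemma:generation}
Let a finite $p$-group $P$ act on a finite $r$-group $R$, where $r\ne p$ is prime, and let $x\in P$. Then $\Cent_R(x)$ is generated by elements each of which is centralized by some $N\unlhd P$ with $\Zent(P/N)$ cyclic.
\end{lemma}
\begin{proof}
Take a chief series of $R\rtimes P$ through $R$, and let $X=R_1/R_2$ be a factor below $R$. As $R$ centralizes $X$, the group $P$ acts irreducibly on $X$. So $N:=\Cent_P(X)$ has $\Zent(P/N)$ cyclic. By coprime action, $\Cent_{R_1}(N\langle x\rangle)$ maps onto $\Cent_X(x)$. Hence $\Cent_{R_1}(x)=\Cent_{R_1}(N\langle x\rangle)\Cent_{R_2}(x)$, and the result follows by descending the series.
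\end{proof}

\begin{lemma}\label{lemma:isotropic}
For every prime $p$ and positive integers $s,k,t$, there exists $t'$ with the following property. Let $A$ be a normal subgroup of a finite $p$-group $P=A\langle x\rangle$, with $x^p=1$. Let $\theta$ be a homomorphism from $A$ to an $\F_p$-vector space with $\dim\theta(A)\ge t'$. Let $N\unlhd P$ contain $\gamma_{s+1}(A)$, and suppose that $\Zent(P/N)$ has rank at most $k$. Then $A$ has a subgroup $A^*$, normalized by $x$, with $\gamma_s(A^*)\le N$ and $\dim\theta(A^*)\ge t$.
\end{lemma}
\begin{proof}
We use the following theorem of Brauer~\cite{Brauer}: a system of homogeneous forms of positive degree over $\mathbb{Q}_p$ has a non-trivial common zero, provided that the number of variables is large enough in terms of $p$, the number of forms and their degrees.

The group $Z:=\gamma_s(A)N/N$ is centralized by $A$, so $\Cent_Z(x)\le\Zent(P/N)$. Hence $x$ has at most $k$ Jordan blocks on $\{z\in Z\mid z^p=1\}$, each of size at most $p$. Thus $Z$ is a quotient of $\mathbb{Z}_p^{pk}$. The map $(a_1,\ldots,a_s)\mapsto[a_1,\ldots,a_s]N$ from $A^s$ to $Z$ is a homomorphism in each variable.

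Put $t':=tM$, with $M$ large, and choose elements $u_{i,j}\in A$, for $1\le i\le t$ and $1\le j\le M$, with linearly independent images under $\theta$. We choose $a_1,\ldots,a_t$ one after the other, in the form
$$a_i=u_{i,1}^{\xi_1}\cdots u_{i,M}^{\xi_M},\qquad \xi\in\mathbb{Z}_p^M\setminus p\mathbb{Z}_p^M.$$
Consider the left-normed commutators of weight $s$ whose entries are $\langle x\rangle$-conjugates of $a_1,\ldots,a_i$, at least one entry being a conjugate of $a_i$. There are at most $(pt)^s$ of them. The image of each in $Z$ is a homogeneous form in $\xi$, of degree between $1$ and $s$, with coefficients in $Z$. Lifting the coefficients to $\mathbb{Z}_p^{pk}$ gives at most $pk(pt)^s$ forms over $\mathbb{Z}_p$. For large $M$ they have a non-trivial common zero, which we scale to lie in $\mathbb{Z}_p^M\setminus p\mathbb{Z}_p^M$. This defines $a_i$.

Let $A^*$ be generated by the $\langle x\rangle$-conjugates of $a_1,\ldots,a_t$. Then $\gamma_s(A^*)\le N$, and $\theta(a_1),\ldots,\theta(a_t)$ are linearly independent.
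\end{proof}

The remaining lemmas describe groups in which a whole coset satisfies the law.

\begin{lemma}\label{lemma:six}
Let $X$ be a normal $\{2,3\}$-subgroup of a finite group $H=X\langle g\rangle$, and suppose that $x^6=1$ for all $x\in Xg$. Then $X$ has Fitting height at most $5$.
\end{lemma}
\begin{proof}
Let $W$ be a chief factor of $H$ below $X$ of $2$-power order, and use bars for images in $\mathrm{GL}(W)$. It suffices to show that $\bar X$ has Fitting height at most $3$. Indeed, the intersection of the centralizers in $X$ of all such $W$ has a normal $2$-complement, and hence has Fitting height at most $2$.

The Fitting subgroup $Q$ of $\bar X$ is a $3$-group and $\Cent_{\bar X}(Q)\le Q$. Let $x\in Xg$, and write $\bar x=es$ with $e:=\bar x^3$ and $s:=\bar x^4$. Applying the law to $x$ and to its translates by representatives of the elements of $W$, we find that
$$(1+e)(1+s+s^2)=1+\bar x+\cdots+\bar x^5$$
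annihilates $W$. Extend the scalars of $W$ to an algebraic closure of $\F_2$, and set $W_e:=W(1+e)$ and $C:=\Cent_Q(e)$.

We claim that $C$ acts trivially on $W_e$. For $u\in C$, the element $u\bar x$ has $2$-part $e$ and $3$-part $us$. So, by the previous paragraph, every eigenvalue of $us$ on $W_e$ is a primitive cube root of unity. Let $\chi$ be the Brauer character of the $3$-group $C\langle s\rangle$ on $W_e$. Then $\chi(us)$ has real part $-\frac12\dim W_e$ for every $u\in C$. The average of $\chi(us)$ over $u\in C$ is the Brauer character of $s$ on the fixed space of $C$ in $W_e$. Its real part is $-\frac12$ times the dimension of that space, and the claim follows.

Let $Y$ be a homogeneous component of $W$ as a $Q$-module, and let $N_Y$ be the kernel of $Q$ on $Y$. We show that $e$ normalizes $N_Y$ and either centralizes or inverts $Q/N_Y$.

Suppose first that $Ye\ne Y$. As $C$ fixes $y+ye$ for all $y\in Y$, it acts trivially on $Y$ and on $Ye$. So $e$ acts without non-trivial fixed points on $Q/(N_Y\cap N_Y^e)$, and therefore inverts this group. The assertion follows.

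Suppose next that $Ye=Y$, so that $e$ normalizes $N_Y$. If $e$ is trivial on $Y$, then it centralizes $Q/N_Y$. Otherwise $Y\cap W_e\ne0$. The centre of $Q/N_Y$ acts on $Y$ by scalars, so it commutes with $e$ and lies in the image of $C$. By the claim these scalars are trivial. Hence $Q/N_Y=1$, and the assertion holds again.

Let $M:=\langle\bar x^3\mid x\in Xg\rangle\unlhd\bar H$. The subgroups $N_Y$ intersect trivially, so $M'$ centralizes $Q$. As $M'\le\bar X$, we get $M'\le Q$. Thus $M\cap\bar X$ has Fitting height at most $2$. Finally, $\bar XM/M$ is nilpotent by Lemma~\ref{lemma:split} with $p=3$.
\end{proof}

\begin{lemma}\label{lemma:series}
Let $K$ be an admissible normal subgroup of a finite group $G$, such that every prime divisor of $|K|$ divides $n$. Suppose that ${\bf I}_n(Kg)=1$ for some $g\in G$. Then $K$ has a characteristic series of bounded length whose factors have prime power order.
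\end{lemma}
\begin{proof}
For odd $p$, the $p$-length of a soluble group is at most the derived length of its Sylow $p$-subgroups~\cite[Theorem~A]{HH}. Applying this in turn to the primes $p\ge5$ dividing $n$, we obtain a characteristic series of $K$ of bounded length whose factors are $p$-groups or $\{2,3\}$-groups.

It remains to bound the Fitting height of a $\{2,3\}$-factor $X$. Passing to a quotient, we may assume that $X\le K$. Write $g=g_1g_2$, where $g_2$ is the $\{2,3\}$-part of $g$. For $u\in\Cent_X(g_1)$, the $\{2,3\}$-part of $ug$ is $ug_2$, and hence $(ug_2)^6=1$. By Lemma~\ref{lemma:six}, $\Cent_X(g_1)$ has Fitting height at most $5$.

By a theorem of Thompson~\cite{Thompson}, if a soluble group $A$ acts coprimely on a finite soluble group $X$, then the Fitting height of $X$ is bounded in terms of $|A|$ and the Fitting height of $\Cent_X(A)$. We apply this with $A=\langle g_1\rangle$, whose order divides $n$.
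\end{proof}

\begin{lemma}\label{lemma:hall}
Let $\pi$ be a set of primes, and let $M$ be a normal subgroup of a finite soluble group $H$ such that $H/M$ is a $\pi$-group. If $Mx$ consists of $\pi$-elements, then $x$ lies in exactly one Hall $\pi$-subgroup of $H$.
\end{lemma}
\begin{proof}
Existence is P.~Hall's theorem. We prove uniqueness by induction on $|M|$, the case $M=1$ being clear. Let $Q\le M$ be a minimal normal subgroup of $H$, and let $L_1$ and $L_2$ be Hall $\pi$-subgroups containing $x$. By induction $L_1Q=L_2Q$. If $Q$ is a $\pi$-group, then $L_1=L_2$.

Otherwise $\Cent_Q(x)=1$, because $Qx$ consists of $\pi$-elements. Moreover $L_1=L_2^u$ for some $u\in Q$. Then $x^{-1}x^u\in L_1\cap Q=1$, so $u=1$.
\end{proof}

\section{Proof of Theorems~\ref{thrm:main1} and~\ref{thrm:main2}}
Let $K$ be an admissible normal subgroup of $G$. We may assume that $G=K\langle g\rangle$, so that $G$ is soluble. Suppose that
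$$B:=\{x\in Kg\mid x^n\ne1\}$$
is not empty. We must bound $|B|/|K|$ from below in terms of $n$ and $d$. Note that $B$ is invariant under conjugation in $G$.

We make two reductions. If $g^n\notin K$, then $B=Kg$, so assume that $g^n\in K$. Let $N\le K$ be a normal subgroup of $G$ that is maximal subject to $x^n\notin N$ for some $x\in Kg$. Passing to $G/N$ does not increase $|B|/|K|$, so we may assume that $N=1$. Let $V\le K$ be a minimal normal subgroup of $G$. Then $V$ is abelian of prime power order, and
\begin{equation}\label{eq:modV}
x^n\in V\quad\text{for all }x\in Kg.
\end{equation}

Let $\pi$ be the set of prime divisors of $n$, and let $L/V$ be a Hall $\pi$-subgroup of $G/V$. By~\eqref{eq:modV} and Lemma~\ref{lemma:hall}, the intersections of $Kg$ with the conjugates of $L$ partition $Kg$. These intersections are conjugate to one another, so each contains the same proportion of elements of $B$. Moreover, $Kg\cap L$ is a coset of $K\cap L$. Replacing $G$ by $L$, we may assume that $G/V$ is a $\pi$-group. We shall not use the minimality of $V$ again.

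By Lemma~\ref{lemma:series} applied to $K/V$, there is a series of normal subgroups of $G$
$$K=K_0\ge K_1\ge\cdots\ge K_h=V\ge K_{h+1}=1,$$
with $h$ bounded, in which $Q_i:=K_i/K_{i+1}$ is a $p_i$-group and $p_i$ divides $n$ for $i<h$. Set $G_i:=G/K_{i+1}$, and let $B_i$ be the image of $B$ in $G_i$. Thus $G_h=G$ and $B_h=B$. For $i<h$, every element of the image of $Kg$ in $G_i$ satisfies $x^n=1$.

\begin{definition}{\rm
Let $i<h$ and $p:=p_i$. We say that $Q_i$ has \textbf{\textit{width at most $m$}} if the following holds. Whenever $b\in B_i$, the subgroup $A\le Q_i$ is $p$-adapted to $b$, and $\theta:A\to\F_p^m$ is a $b$-invariant epimorphism, there exists $a\in A\setminus\ker\theta$ with $ab\in B_i$.}
\end{definition}

Width at most $m$ implies width at most $m+1$, as one sees by restricting $\theta$ to the preimage of a hyperplane.

\begin{lemma}\label{lemma:sparse}
Let $0\le i\le h$ and $m\ge1$. If $i<h$, assume that $Q_i$ has width at most $m$. Let $f\in G_i$, let $D\le Q_i$ be $p_i$-adapted to $f$, and suppose that $Df\cap B_i\ne\emptyset$. Then
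\begin{enumerate}[(a)]
\item $|Df\cap B_i|\ge n^{-cm}|D|$;
\item for every generating set $\Sigma$ of $D$, there exists $w\in D$ with $wf\in B_i$ such that $w$ lies in a subgroup generated by at most $c^2n^m$ elements of $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $i=h$. As $V$ is abelian, $(wf)^n=\nu(w)f^n$ for all $w\in V$, where $\nu$ is an endomorphism of $V$. The elements $w\in D$ with $(wf)^n=1$ therefore form either the empty set or a coset of a proper subgroup of $D$. This gives~(a). In~(b), take $w=1$ if $f^n\ne1$. Otherwise $\nu$ is non-trivial on $D$, and we take $w\in\Sigma$ with $\nu(w)\ne1$.

Now let $i<h$ and $p:=p_i$. By~\eqref{eq:adapted}, $(wf_p)^p=1$ for all $w\in D$. So $D$ has class at most $c$. Write $D_s:=\gamma_s(D)$ and
$$U_s:=D_s/D_{s+1}[D_s,f].$$
Expanding $(wf_p)^p=1$ for $w\in D_s$ shows that $U_s$ is a vector space over $\F_p$. All elements of $Df$ induce the same automorphism of $D_s/D_{s+1}$.

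Let $f'\in Df$ be such that $D_sf'$ meets $B_i$, and let $Y$ be the image in $U_s$ of $\{w\in D_s\mid wf'\in B_i\}$. We establish two facts about $Y$.

First, $Y$ satisfies the hypothesis of Lemma~\ref{lemma:isolated}. Indeed, let $w\in D_s$ with $b:=wf'\in B_i$, and let $T$ be an $m$-dimensional subspace of $U_s$. The preimage $A$ of $T$ in $D_s$ is $p$-adapted to $b$, and the natural map $A\to T$ is $b$-invariant. The assumption on the width gives $a\in A$, with non-zero image in $T$, such that $awf'\in B_i$.

Second, if $w\in D_s$ has image in $Y$, then $D_{s+1}wf'$ meets $B_i$. Indeed, choose $w'\in D_s$ with the same image as $w$ and with $w'f'\in B_i$. Conjugating $w'f'$ by $t\in D_s$ multiplies $w'$ by $[t,f^{-1}]$ modulo $D_{s+1}$. These commutators fill out $[D_s,f]$ modulo $D_{s+1}$. So some conjugate of $w'f'$ lies in $D_{s+1}wf'$.

By these two facts and Lemma~\ref{lemma:isolated}(a), a proportion at least $p^{-m}$ of the cosets of $D_{s+1}$ in $D_sf'$ meet $B_i$. Applying this for $s=1,\ldots,c$ proves~(a).

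The space $U_s$ is spanned by the images of the left-normed commutators of weight $s$ in the elements of $\Sigma$. So Lemma~\ref{lemma:isolated}(b) and the second fact give an element $w_s\in D_s$, lying in a subgroup generated by at most $sp^m$ elements of $\Sigma$, such that $D_{s+1}w_sf'$ meets $B_i$. Start with $f'=f$ and $s=1$, and replace $f'$ by $w_sf'$ at each step. We arrive at $w_c\cdots w_1f\in B_i$, which proves~(b).
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lemma:width}
There is a bounded integer $m$ such that $Q_i$ has width at most $m$ for all $i<h$.
\end{lemma}
\begin{proof}
We argue by downward induction on $i$. Assume that $Q_j$ has width at most $m$ for $i<j<h$. Since $h$ is bounded, it suffices to bound the width of $Q_i$ in terms of $n$, $d$ and $m$.

Put $p:=p_i$. Let $b\in B_i$, let $A\le Q_i$ be $p$-adapted to $b$, and let $\theta$ be a $b$-invariant homomorphism from $A$ onto an $\F_p$-vector space of large dimension. For $i\le j\le h$, a \emph{pair of level $j$} consists of an element $b_j\in B_j$ mapping to $b$, and a subgroup $A_j\le G_j$ that is $p$-adapted to $b_j$ and maps into $A$. We also write $\theta$ for the induced map on $A_j$, and we call $\dim\theta(A_j)$ the \emph{dimension} of the pair. Thus $(b,A)$ is a pair of level $i$.

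\smallskip
\noindent\textsc{Claim.} For every $t$ there is $t'$, depending only on $n,d,m,t$, such that if there is a pair of level $j<h$ and dimension at least $t'$, then there is a pair of level $j+1$ and dimension at least $t$.
\smallskip

Let $(b_j,A_j)$ be the given pair. Put $Q:=Q_{j+1}$ and $r:=p_{j+1}$, and choose a preimage $b'\in B_{j+1}$ of $b_j$.

Suppose first that $r=p$. The preimage $\hat A$ of $A_j$ in $G_{j+1}$ is a $p$-group normalized by $b'$. By coprime action, $\Cent_{\hat A}(b'_{p'})$ maps onto $A_j$. Together with $b'$, this subgroup forms a pair of the same dimension.

Suppose now that $r\ne p$. Write $b'=xuz$, where $x$, $u$ and $z$ are the $p$-part, the $\{p,r\}'$-part and the $r$-part of $b'$. Using bars for images in $G_j$, we have
$$A_j\langle b_j\rangle=A_j\langle\bar x\rangle\times\langle\bar u\rangle\times\langle\bar z\rangle.$$
In the preimage of $A_j\langle\bar x\rangle\times\langle\bar u\rangle$, choose a complement $E$ to $Q$ that contains $xu$. Then $E=\tilde A\langle x\rangle\times\langle u\rangle$, where $\tilde A$ maps isomorphically onto $A_j$. Since $j<h$, it follows from~\eqref{eq:adapted} that $(ax)^p=1$ for all $a\in\tilde A$. In particular, $x^p=1$ and $\tilde A$ has class at most $c$.

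By the Frattini argument, some $z_0\in Qz$ normalizes $E$. Then $[E,z_0]\le E\cap Q=1$. Set $f:=z_0xu$ and $D:=\Cent_Q(xu)$. The $r$-part of $f$ is $z_0$, and $b'\in Df$.

For $s=c,c-1,\ldots,0$ we construct a subgroup $A^{(s)}\le\tilde A$ normalized by $x$, and an element $w_s\in D$, such that
\begin{equation}\label{eq:descent}
w_sf\in B_{j+1}\qquad\text{and}\qquad[w_s,\gamma_{s+1}(A^{(s)})]=1.
\end{equation}
We begin with $A^{(c)}:=\tilde A$ and $w_c:=b'f^{-1}$. Suppose that $A^{(s)}$ and $w_s$ are defined, with $s\ge1$, and put
$$P:=A^{(s)}\langle x\rangle,\qquad R:=\Cent_Q\bigl(\langle u,\gamma_{s+1}(A^{(s)})\rangle\bigr).$$
The group $R$ is normalized by $P$ and by $z_0$. Its subgroup $\Cent_R(x)\le D$ is $r$-adapted to $f$ and contains $w_s$.

Apply Lemma~\ref{lemma:generation} to the action of $P/\gamma_{s+1}(A^{(s)})$ on $R$. Then apply Lemma~\ref{lemma:sparse}(b) to the resulting generating set of $\Cent_R(x)$. With $k:=c^2n^m$, we obtain $w_{s-1}\in\Cent_R(x)$ such that $w_{s-1}f\in B_{j+1}$ and $w_{s-1}$ is centralized by $N:=N_1\cap\cdots\cap N_k$. Here each $N_l$ is a normal subgroup of $P$ containing $\gamma_{s+1}(A^{(s)})$, and $\Zent(P/N_l)$ is cyclic.

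The centre of $P/N$ embeds in the product of the groups $\Zent(P/N_l)$, so it has rank at most $k$. By Lemma~\ref{lemma:isotropic}, there is $A^{(s-1)}\le A^{(s)}$, normalized by $x$, with $\gamma_s(A^{(s-1)})\le N$. This gives~\eqref{eq:descent} for $s-1$. By the same lemma, $\dim\theta(A^{(s-1)})$ exceeds any prescribed number, provided that $\dim\theta(A^{(s)})$ is large enough in terms of that number and of $n,d,m$.

After $c$ steps, $A^{(0)}$ centralizes $w_0$. The element $w_0f\in B_{j+1}$ maps to $b_j$. Its $p$-part is $x$, and its $p'$-part $w_0z_0u$ centralizes $A^{(0)}$. So $(w_0f,A^{(0)})$ is a pair of level $j+1$, and it has dimension at least $t$ if $t'$ is large enough. This proves the claim.

\smallskip
If $\dim\theta(A)$ is large enough in terms of $n,d,m$, then at most $h$ applications of the claim give a pair $(b_h,A_h)$ of level $h$ and dimension at least $2c+1$. Write $b_h=xy$, with $p$-part $x$ and $p'$-part $y$. For $a\in A_h$, the element $ab_h\in Kg$ has $p$-part $ax$ and $p'$-part $y$.

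If $y^n\ne1$, then $ab_h\in B$ for every $a\in A_h$. If $y^n=1$, then $x^p\ne1$, because $b_h\in B$. In this case we apply Lemma~\ref{lemma:prime} to $\theta$ followed by a linear map from $\theta(A_h)$ onto $\F_p^{2c+1}$. It gives $a\in A_h$ with $\theta(a)\ne0$ and $(ax)^p\ne1$, and then $ab_h\in B$ by~\eqref{eq:adapted}.

In both cases there is $a\in A_h$ with $\theta(a)\ne0$ and $ab_h\in B$. Its image in $G_i$ is the element required in the definition of width.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:main2}$]
Let $m$ be as in Lemma~\ref{lemma:width}. Let $0\le i\le h$ and $b\in B_i$. Let $y$ be the $p_i'$-part of $b$ and let $D:=\Cent_{Q_i}(y)$.

The $p_i'$-part of any element of $Q_ib$ lies in $Q_iy$, and hence is conjugate to $y$ under $Q_i$. The elements of $Q_ib$ with $p_i'$-part equal to $y$ are exactly those of $Db$. So $Q_ib$ is a disjoint union of conjugates of $Db$. As $B_i$ is invariant under conjugation, Lemma~\ref{lemma:sparse}(a) yields
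$$|Q_ib\cap B_i|\ge n^{-cm}|Q_i|.$$
Therefore $|B_0|\ge n^{-cm}|Q_0|$, and $|B_i|\ge n^{-cm}|Q_i||B_{i-1}|$ for $1\le i\le h$. It follows that
$$|B|\ge n^{-cm(h+1)}|K|,$$
and $c$, $m$ and $h$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:main1}$]
If $K$ is soluble, apply Theorem~\ref{thrm:main2} with $n=6$; its hypothesis on Sylow subgroups is vacuous.

For insoluble $K$ we quote two results. By~\cite[Proposition~6.1]{Bors}, every non-trivial word of length at most $8$, other than an eighth power, is very strongly multiplicity bounding. This includes $x^6$. By~\cite[Section~2.10]{DJMN}, for each such word $w$ there is $\mu<1$ such that, for any cosets of an insoluble normal subgroup of a finite group, the probability that $w=1$ on these cosets is at most $\mu$. Hence ${\bf I}_6(Kg)\le\mu$ whenever $K$ is insoluble.
\end{proof}

\section{Proof of Theorem~\ref{thrm:main3}}
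The passage from finite to profinite groups follows~\cite[Section~2]{AM}. Let $\lambda$ be the normalized Haar measure of $G$ and let $Y:=\{x\in G\mid x^n=1\}$.

In case~(a), let $G^*:=G$ and take $\varepsilon$ from Theorem~\ref{thrm:main1}. In case~(b), let $G^*$ be an open normal prosoluble subgroup of $G$. Let $d$ bound the derived lengths of the Sylow $p$-subgroups of $G$ for the primes $p\ge5$ dividing $n$, and take $\varepsilon=\varepsilon(n,d)$ from Theorem~\ref{thrm:main2}.

As $Y$ is closed, $\lambda(Y)$ is the infimum of $\lambda(NY)$ over the open normal subgroups $N$ of $G$ contained in $G^*$. Since $\lambda(Y)>0$, we may choose such an $N$ with $\lambda(Y)>(1-\varepsilon)\lambda(NY)$. Then one of the cosets $Ng$ that make up $NY$ satisfies
$$\lambda(Y\cap Ng)>(1-\varepsilon)\lambda(N).$$

Let $M\le N$ be an open normal subgroup of $G$. In the finite group $G/M$, the proportion of solutions of $x^n=1$ in the image of $Ng$ exceeds $1-\varepsilon$. By Theorem~\ref{thrm:main1} or Theorem~\ref{thrm:main2}, applied with $K=N/M$, we have $x^n\in M$ for all $x\in Ng$. These subgroups $M$ intersect trivially, and hence $Ng\subseteq Y$.\qed

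\begin{thebibliography}{99}
\bibitem{AM} A.~Abdollahi, M.~Soleimani Malekan, Profinite groups with many elements of bounded order, arXiv:2012.13886.

\bibitem{ABGK} G.~Amir, G.~Blachar, M.~Gerasimova, G.~Kozma, Probabilistic laws on infinite groups, arXiv:2304.09144.

\bibitem{Bors} A.~Bors, Fibers of word maps and the multiplicities of nonabelian composition factors, \textit{Internat. J. Algebra Comput.} \textbf{27} (2017), 1121--1148.

\bibitem{Brauer} R.~Brauer, A note on systems of homogeneous algebraic equations, \textit{Bull. Amer. Math. Soc.} \textbf{51} (1945), 749--755.

\bibitem{DJMN} C.~Delizia, U.~Jezernik, P.~Moravec, C.~Nicotera, Gaps in probabilities of satisfying some commutator-like identities, \textit{Israel J. Math.} \textbf{237} (2020), 115--140; arXiv:1809.02997.

\bibitem{Dixon} J.~D.~Dixon, Probabilistic group theory, \textit{C. R. Math. Acad. Sci. Soc. R. Can.} \textbf{24} (2002), 1--15.

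\bibitem{HH} P.~Hall, G.~Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, \textit{Proc. London Math. Soc. (3)} \textbf{6} (1956), 1--42.

\bibitem{Khukhro} E.~I.~Khukhro, Nilpotency of solvable groups admitting a splitting automorphism of prime order, \textit{Algebra i Logika} \textbf{19} (1980), 118--129.

\bibitem{Kourovka} E.~I.~Khukhro, V.~D.~Mazurov (eds.), \textit{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{Laffey} T.~J.~Laffey, The number of solutions of $x^3=1$ in a $3$-group, \textit{Math. Z.} \textbf{149} (1976), 43--45.

\bibitem{LP} L.~L\'evai, L.~Pyber, Profinite groups with many commuting pairs or involutions, \textit{Arch. Math. (Basel)} \textbf{75} (2000), 1--7.

\bibitem{MM} A.~Mann, C.~Mart\'inez, The exponent of finite groups, \textit{Arch. Math. (Basel)} \textbf{67} (1996), 8--10.

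\bibitem{Miller} G.~A.~Miller, Note on the possible number of operators of order $2$ in a group of order $2^m$, \textit{Ann. of Math. (2)} \textbf{7} (1906), 55--60.

\bibitem{Robinson} D.~J.~S.~Robinson, \textit{A course in the theory of groups}, second edition, Springer, New York, 1996.

\bibitem{Spiga} P.~Spiga, Finite transitive groups having many suborbits of cardinality at most two and an application to the enumeration of Cayley graphs, arXiv preprint, September 2021.

\bibitem{SS} E.~G.~Straus, G.~Szekeres, On a problem of D.~R.~Hughes, \textit{Proc. Amer. Math. Soc.} \textbf{9} (1958), 157--158.

\bibitem{Thompson} J.~G.~Thompson, Automorphisms of solvable groups, \textit{J. Algebra} \textbf{1} (1964), 259--267.
\end{thebibliography}

\end{document}
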